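\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\d}{\mathrm d}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\cL}{\mathscr L}
\newcommand{\cF}{\mathscr F}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Well-posedness of the stochastic nonlocal Cahn--Hilliard equation]{Well-posedness of the stochastic nonlocal Cahn--Hilliard equation with regular potential of arbitrary growth and Lipschitz noise}
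\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nonlocal Cahn--Hilliard equation with multiplicative Wiener noise and no-flux boundary condition, in a smooth bounded domain of any dimension. Under the usual coercivity condition on the kernel and the regular potential, we prove that there is a unique probabilistically-strong solution for every noise coefficient that is Lipschitz continuous on $L^2$ and every square-integrable initial datum. The potential may grow arbitrarily fast, and the noise need not conserve mass, act locally or have any spatial regularity. In particular, the martingale solutions of Di Primio and Hurm are pathwise unique without the additional hypothesis made by those authors. Strict coercivity is needed: at the threshold, uniqueness fails for a polynomial double-well potential.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

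When a binary mixture is cooled quickly, its components segregate into regions of nearly pure composition. Cahn and Hilliard \cite{CH} described this process as a conservative gradient flow for the relative concentration $\ph$. Starting from a lattice gas, Giacomin and Lebowitz \cite{GL} derived a model in which the free energy has the nonlocal form
\[
\frac14\int_\OO\int_\OO K(x-y)(\ph(x)-\ph(y))^2\,\d x\,\d y+\int_\OO F(\ph(x))\,\d x .
\]
Here $\OO\subset\R^d$ is the container, $K$ is an interaction kernel and $F$ is a potential, which is called regular when it is defined on the whole real line. We refer to \cite{GGG} for the deterministic theory and its literature. Adding random fluctuations, as Cook \cite{Cook} did for the local model, leads to
\begin{equation}\label{eq:main}
\begin{cases}
\d\ph-\Delta\mu\,\d t=G(\ph)\,\d W&\text{in }(0,T)\times\OO,\\
\mu=a\ph-K*\ph+F'(\ph)&\text{in }(0,T)\times\OO,\\
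\partial_{\boldsymbol n}\mu=0&\text{on }(0,T)\times\partial\OO,\\
\ph(0)=\ph_0&\text{in }\OO,
\end{cases}
\end{equation}
where $a=K*1$ and $W$ is a cylindrical Wiener process on a Hilbert space $U$ with orthonormal basis $\{\mathsf u_l\}$. We write $H=L^2(\OO)$ and $V=H^1(\OO)$.

A convective version of \eqref{eq:main} with additive noise was studied by Cornalba \cite{Cor}. The closest earlier work is that of Di Primio and Hurm \cite{DH}, who treat multiplicative noise for $d\le3$. They assume that $F''+a\ge C_0>0$, that $G:H\to\cL^2(U,H)$ is Lipschitz continuous, and that
\begin{equation}\label{eq:DH1}
|F'|+|F''|\le C(1+F),\qquad \sum_l\|G(\psi)\mathsf u_l\|_{L^\infty(\OO)}^2\le C,\qquad \|G(\psi)\|_{\cL^2(U,V)}\le C(1+\|\psi\|_V).
\end{equation}
For initial data of finite energy they construct martingale solutions \cite[Theorem 2.4]{DH}. They obtain pathwise uniqueness and probabilistically-strong solutions \cite[Theorem 2.7, Corollary 2.8]{DH} under the further hypothesis
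\begin{equation}\label{eq:DH2}
\int_\OO G(\psi)\mathsf u_l\,\d x=0\quad\text{for all }l,\qquad
\|G(\psi_1)-G(\psi_2)\|_{\cL^2(U,V^*)}\le C\|\psi_1-\psi_2\|_{V^*},
\end{equation}
and they note that a small Lipschitz constant in $H$ can replace the second condition. Hypothesis \eqref{eq:DH2} is restrictive: it excludes every nonlinear noise of superposition type (Remark \ref{rem:nem}).

For the related porous medium and quasilinear equations there are two standard routes to uniqueness. Monotonicity methods \cite{RRW,BDR} require a Lipschitz bound on $G$ in terms of the $H^{-1}$-distance. The $L^1$-contraction method \cite{DHV,HZ,DGG,BT} requires $G$ to act pointwise. Neither applies to a general Lipschitz map on $L^2$.

We show that \eqref{eq:main} is well posed with neither \eqref{eq:DH1} nor \eqref{eq:DH2}, in every dimension and for initial data of possibly infinite energy (Theorems \ref{thm:main} and \ref{thm:cd}). We also show that the strict inequality $C_0>0$ cannot be relaxed to $C_0=0$, even under \eqref{eq:DH1} (Theorem \ref{thm:sharp}). Singular potentials, and the nonlocal-to-local limit also studied in \cite{DH}, are not considered here.

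Let us describe the main step. Let $u$ be the difference of two solutions and $w$ that of their chemical potentials. The usual estimate in $V^*$ provides the dissipation $C_0\|u\|_H^2$ but leaves two terms uncontrolled. One is the It\^o correction, a possibly large multiple of $\|u\|_H^2$. The other is the product of the means of $u$ and $w$, which involves $F''$ and has no sign. We work instead with the time primitive $z$ of $w$, as in Oleinik's uniqueness proof for the porous medium equation (see \cite[Chapter 5]{Vaz}). It then suffices to show that, on short random time intervals, $z$ is small in $H$ \emph{relative to} $\nabla z$ and $u$. Now $w$ is controlled by $u$ only on the moving set where both solutions are bounded. We follow this set with a cutoff, as in the theory of renormalized solutions \cite{BM}, and pair the cutoff with a bounded function of $z/k$. Treating all dyadic levels $k$ at once allows us to choose $k$ afterwards, path by path. This is Lemma \ref{lem:small}, the main new ingredient.

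Section \ref{sec:prelim} contains the assumptions and the results. In Section \ref{sec:add} we solve the equation with a prescribed noise coefficient, and in Section \ref{sec:stab} we prove the stability estimate. Well-posedness follows in Section \ref{sec:wp}, and the counterexample is built in Section \ref{sec:sharp}.

\section{Preliminaries and main results}\label{sec:prelim}

\subsection{Functional setting and notation}
We fix $T>0$, a filtered probability space $(\Omega,\cF,(\cF_t),\P)$ satisfying the usual conditions, and an $(\cF_t)$-cylindrical Wiener process $W$ on the separable Hilbert space $U$. The set $\OO\subset\R^d$, $d\ge1$, is open, bounded, connected and smooth. We put $Q_t=(0,t)\times\OO$ and $Q=Q_T$, and omit the Lebesgue measure from integrals when no confusion can arise.

The scalar product of $H$ is $(\cdot,\cdot)$. The symbol $\|\cdot\|$ denotes the norm of $H$ and also that of the space $\cL^2(U,H)$ of Hilbert--Schmidt operators. We set $\|v\|_V^2=\|v\|^2+\|\nabla v\|^2$ and use the triple $V\subset H\subset V^*$, with $\Delta:V\to V^*$ the weak Neumann Laplacian. For $v\in V^*$, let $\overline v$ be its mean and $\mathcal Nv$ the zero-mean solution of $-\Delta\mathcal Nv=v-\overline v$. We write
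\[
(v_1,v_2)_*=(\nabla\mathcal Nv_1,\nabla\mathcal Nv_2),\qquad \|v\|_*^2=(v,v)_*,\qquad \|g\|_*^2=\sum_l\|g\mathsf u_l\|_*^2\quad\text{for }g\in\cL^2(U,H).
\]
On elements of zero mean, $\|\cdot\|_*$ is equivalent to the norm of $V^*$. The spaces of test functions and of paths are
\[
\mathcal V=\{\psi\in C^2(\overline\OO):\partial_{\boldsymbol n}\psi=0\},\qquad \X=C([0,T];V^*)\cap L^2(0,T;H),
\]
with $\|v\|_\X^2=\sup_t\|v\|_{V^*}^2+\int_0^T\|v\|^2$. The Neumann heat semigroup $S_\eps=e^{\eps\Delta}$ is symmetric and Markovian. It is strongly continuous on $L^1(\OO)$, $V^*$, $H$ and $V$, and for $\eps>0$ it maps $L^1(\OO)$ and $V^*$ boundedly into $\mathcal V$. Finally, $\pi_n(s)=\max\{-n,\min\{s,n\}\}$, and BDG stands for Burkholder--Davis--Gundy.

\subsection{Structural assumptions}
\begin{enumerate}[label=\textbf{(H\arabic*)},ref=(H\arabic*)]
\item\label{H1} The kernel $K\in W^{1,1}_{\rm loc}(\R^d)$ is even. We set $(K*v)(x)=\int_\OO K(x-y)v(y)\,\d y$ and $a=K*1$.
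\item\label{H2} The potential $F\in C^1(\R)$ has a locally Lipschitz derivative. There is $C_0>0$ such that $F''(s)+a(x)\ge C_0$ for almost all $s\in\R$ and $x\in\OO$.
\item\label{H3} The map $G:H\to\cL^2(U,H)$ is Lipschitz continuous, with constant $L_G$.
\end{enumerate}
Adding a constant to $\mu$ changes nothing below, so we assume $F'(0)=0$. With $a_0=\operatorname{ess\,inf}a$, we split
\[
\mu=\beta(\ph)+B\ph,\qquad \beta(s)=F'(s)+(a_0-C_0)s,\qquad Bv=(a-a_0+C_0)v-K*v .
\]
The function $\beta$ is nondecreasing and locally Lipschitz, and $\beta(0)=0$. By Young's inequality, $a\in W^{1,\infty}(\OO)$ and $v\mapsto K*v$ is bounded from $H$ to $V$. Hence the symmetric operator $B$ is bounded on $H$ and on $V$, and
\begin{equation}\label{eq:B}
(Bv,v)\ge\frac{C_0}2\|v\|^2-C\|v\|_{V^*}^2,\qquad (\nabla Bv,\nabla v)\ge\frac{C_0}2\|\nabla v\|^2-C\|v\|^2 .
\end{equation}
Let $\Psi(s)=\int_0^s\beta$, and let $\Psi^*$ be its convex conjugate. Both are nonnegative, and $\Psi^*$ is superlinear because $\Psi$ is finite everywhere. We recall that $rs\le\Psi^*(r)+\Psi(s)$, with equality exactly when $r=\beta(s)$.

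\begin{remark}\label{rem:nem}
The standard examples are $G(\psi)\mathsf u_l=g_l(\psi)$ and $G(\psi)\mathsf u_l=g_l(\psi)-\overline{g_l(\psi)}$, with $\sum_l(|g_l(0)|^2+\operatorname{Lip}(g_l)^2)<\infty$. Both satisfy \ref{H3}. The first does not conserve mass unless it vanishes. The second satisfies \eqref{eq:DH2} only if every $g_l$ is affine. Indeed, let $\psi_j$ vanish outside a ball $E\Subset\OO$ and oscillate in $E$, faster and faster, between two values $r$ and $s$ taken in equal proportions. Then $\psi_j\to\psi=\frac{r+s}2\one_E$ in $V^*$, whereas
\[
(G(\psi_j)-G(\psi))\mathsf u_l\to\Big(\tfrac{g_l(r)+g_l(s)}2-g_l\big(\tfrac{r+s}2\big)\Big)\big(\one_E-\overline{\one_E}\big)\quad\text{in }V^*.
\]
\end{remark}

\subsection{Main results}
Under these assumptions the free energy need not be finite, so we put both derivatives on the test function. By \emph{data} we mean a pair $(\ph_0,g)$, where $\ph_0$ is an $\cF_0$-measurable $H$-valued random variable, $g$ is a progressively measurable $\cL^2(U,H)$-valued process, and
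\[
D(\ph_0,g):=\E\|\ph_0\|^2+\E\int_0^T\|g\|^2<\infty .
\]

\begin{defin}\label{def:sol}
A \emph{solution with data} $(\ph_0,g)$ is an adapted process $\ph\in L^2(\Omega;\X)$ such that, almost surely, $\ph F'(\ph)\in L^1(Q)$ and the function $\mu=a\ph-K*\ph+F'(\ph)\in L^1(Q)$ satisfies
\begin{gather}
\langle\ph(t),\psi\rangle-\int_{Q_t}\mu\,\Delta\psi=(\ph_0,\psi)+\int_0^t(\psi,g\,\d W),\label{eq:weak}\\
\mathcal R(t):=\frac12\|\ph(t)\|_*^2+\int_{Q_t}\mu(\ph-\overline\ph)-\frac12\|\ph_0\|_*^2-\frac12\int_0^t\|g\|_*^2-\int_0^t(\ph,g\,\d W)_*\le0\label{eq:energy}
\end{gather}
for all $t\in[0,T]$ and $\psi\in\mathcal V$. A \emph{probabilistically-strong solution} to \eqref{eq:main} is an adapted process $\ph\in L^2(\Omega;\X)$ that is a solution with data $(\ph_0,G(\ph))$.
\end{defin}

\begin{remark}\label{rem:auto}
Inequality \eqref{eq:energy} is one half of the It\^o formula for $\|\ph\|_*^2$. By Lemma \ref{lem:ito}, it follows from the other requirements if $F$ is even, and also if $\mu\in L^2(Q)$. The latter holds for all solutions in the sense of \cite{DH}.
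\end{remark}

\begin{thm}\label{thm:main}
Let \ref{H1}--\ref{H3} hold, let $p\ge2$ and let $\ph_0\in L^p(\Omega,\cF_0;H)$. Then \eqref{eq:main} has a unique probabilistically-strong solution. Its paths are weakly continuous in $H$, equality holds in \eqref{eq:energy}, and
\begin{equation}\label{eq:moment}
\E\sup_{t\le T}\|\ph(t)\|^p+\E\Big(\int_0^T\|\ph\|_V^2\Big)^{p/2}\le C\big(1+\E\|\ph_0\|^p\big).
\end{equation}
\end{thm}

The dependence on the initial datum is Lipschitz in probability, and the two data may have different masses.

\begin{thm}\label{thm:cd}
Let \ref{H1}--\ref{H3} hold, and let $\ph_1,\ph_2$ be the solutions starting from $\ph_{01},\ph_{02}\in L^2(\Omega,\cF_0;H)$. For all $R\ge1$ and $r>0$,
\[
\P\big(\|\ph_1-\ph_2\|_\X>r\big)\le\frac CR\big(1+\E\|\ph_{01}\|^2+\E\|\ph_{02}\|^2\big)+\frac{C_R}{r^2}\,\E\|\ph_{01}-\ph_{02}\|_{V^*}^2 .
\]
Here $C$ depends only on $\OO,T,K,F,G$, and $C_R$ depends in addition on $R$.
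\end{thm}

In the setting of \cite{DH}, hypothesis \eqref{eq:DH2} can therefore be deleted from the existence and uniqueness statement for strong solutions.

\begin{cor}\label{cor:DH}
Let $d\le3$, and assume \ref{H1}--\ref{H3} and \eqref{eq:DH1}, with $a\ge0$ and $0\le F\in C^2(\R)$. Let $p>2$, $\ph_0\in L^p(\Omega,\cF_0;H)$ and $F(\ph_0)\in L^{p/2}(\Omega;L^1(\OO))$. Then the martingale solutions of \cite[Definition 2.2]{DH} are pathwise unique, and the probabilistically-strong solution satisfies $\mu\in L^{p/2}(\Omega;L^2(0,T;V))$.
\end{cor}

The last result concerns the borderline case $C_0=0$.

\begin{thm}\label{thm:sharp}
Let $\OO=(-6,6)$, $T=\frac1{16}$, $U=\R$ and
\[
K\equiv\frac1{12},\qquad F(s)=\frac{s^6}6-\frac{s^2}2+\frac13,\qquad\text{so that}\quad F''(s)+a=5s^4\ge0 .
\]
There are a deterministic $\ph_0\in C(\overline\OO)$ and a map $G$ satisfying \ref{H3} and \eqref{eq:DH1} with the following property. On a suitable stochastic basis, \eqref{eq:main} has two solutions that are driven by the same Brownian motion and have different laws. Both are bounded and have $\mu\in L^\infty(\Omega\times(0,T);V)$.
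\end{thm}

With the same $F$, $G$ and $\ph_0$, Theorem \ref{thm:main} gives uniqueness for every constant kernel larger than $\frac1{12}$.

\section{The problem with a prescribed noise coefficient}\label{sec:add}

In this section we fix data $(\ph_0,g)$ and write $D=D(\ph_0,g)$. Taking $\psi=1$ in \eqref{eq:weak} shows that the mean of a solution is the known process
\[
m(t)=\overline{\ph_0}+\frac1{|\OO|}\int_0^t(1,g\,\d W).
\]
We adapt the $L^1$ approach of Barbu, Da Prato and R\"ockner \cite{BDR}; see also \cite{MS}. The symmetry condition on the potential used in those works is avoided by means of \eqref{eq:energy}.

\subsection{The approximation scheme}
The function $\beta_n=\beta\circ\pi_n$ is bounded, Lipschitz and nondecreasing. We consider
\begin{equation}\label{eq:approx}
\d\ph_n=\Delta\mu_n\,\d t+g\,\d W,\qquad \mu_n=\xi_n+B\ph_n,\qquad \xi_n=\beta_n(\ph_n),\qquad\ph_n(0)=\ph_0 .
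\end{equation}

\begin{lem}\label{lem:approx}
Problem \eqref{eq:approx} has a unique adapted solution $\ph_n\in L^2(\Omega;C([0,T];H)\cap L^2(0,T;V))$. The solution is local in the data: if the processes $\ph_0+\int_0^\cdot g\,\d W$ of two sets of data agree on $[0,t]$ on some event, then so do the solutions, almost surely on that event.
\end{lem}

\begin{proof}
Take $V^*$, with scalar product $\langle v_1,(I-\Delta)^{-1}v_2\rangle$, as the pivot of a Gelfand triple whose smallest space is $H$. The drift is the Lipschitz operator $\mathsf A$ given by
\[
\langle\mathsf Av,\psi\rangle=-\big(\beta_n(v)+Bv,\ \psi-(I-\Delta)^{-1}\psi\big),\qquad v,\psi\in H .
\]
We have $\mathsf A0=0$ and, by \eqref{eq:B},
\[
\langle\mathsf Av_1-\mathsf Av_2,v_1-v_2\rangle\le-\frac{C_0}4\|v_1-v_2\|^2+C_n\|v_1-v_2\|_{V^*}^2 .
\]
Thus $\mathsf A$ is hemicontinuous, weakly monotone, coercive and of linear growth. Under these conditions, \cite[Theorem 4.2.4]{LR} provides a unique solution in $L^2(\Omega;\X)$, constructed as a weak limit of Galerkin approximations. Locality follows from the last inequality and Gronwall's lemma, applied pathwise.

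Use the Neumann eigenfunctions as the Galerkin basis, so that the projections are also orthogonal in $H$ and $V$. By \eqref{eq:B} and $\beta_n'\ge0$,
\begin{equation}\label{eq:coerV}
(\nabla(\beta_n(v)+Bv),\nabla v)\ge\frac{C_0}2\|\nabla v\|^2-C\|v\|^2,\qquad v\in V.
\end{equation}
The It\^o formula for the square of the $H$-norm therefore bounds the Galerkin approximations in $L^2(\Omega\times(0,T);V)$. So $\ph_n$ and $\mu_n$ belong to this space, and \eqref{eq:approx} holds in $V^*$. By \cite[Theorem 4.2.5]{LR}, such a process is continuous in $H$ and satisfies the It\^o formula for $\|\ph_n\|^2$.
\end{proof}

\subsection{Uniform estimates with respect to $n$}

\begin{lem}\label{lem:est}
For $p\ge2$ and $t\le T$, with $C$ independent of $n$, $t$ and the data,
\begin{equation}\label{eq:est1}
\E\sup_{s\le t}\|\ph_n(s)\|^p+\E\Big(\int_0^t\|\ph_n\|_V^2\Big)^{p/2}\le C\,\E\|\ph_0\|^p+C\,\E\Big(\int_0^t\|g\|^2\Big)^{p/2}.
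\end{equation}
If $|m|\le j$ on $\Omega\times[0,T]$ for some constant $j$, then also
\begin{equation}\label{eq:est2}
\E\int_Q\big[\Psi(\pi_n(\ph_n))+\Psi^*(\xi_n)\big]\le CD+C_j .
\end{equation}
\end{lem}

\begin{proof}
The It\^o formula and \eqref{eq:coerV} give
\[
\|\ph_n(t)\|^2+C_0\int_0^t\|\nabla\ph_n\|^2\le\|\ph_0\|^2+\int_0^t\big(C\|\ph_n\|^2+\|g\|^2\big)+2\int_0^t(\ph_n,g\,\d W).
\]
After localization, \eqref{eq:est1} follows from the BDG, Young and Gronwall inequalities. Next, the It\^o formula for $\|\ph_n\|_*^2$ yields
\begin{equation}\label{eq:en_n}
\frac12\E\|\ph_n(t)\|_*^2+\E\int_{Q_t}\mu_n(\ph_n-m)=\frac12\E\|\ph_0\|_*^2+\frac12\E\int_0^t\|g\|_*^2 .
\end{equation}
Hence $\E\int_Q\xi_n\ph_n\le CD+\E\int_Q\xi_nm$. We obtain \eqref{eq:est2} from $2\xi_nm\le\Psi^*(\xi_n)+\Psi(2m)$ and
\begin{equation}\label{eq:fenchel}
\xi_n\ph_n\ge\xi_n\pi_n(\ph_n)=\Psi(\pi_n(\ph_n))+\Psi^*(\xi_n).\qedhere
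\end{equation}
\end{proof}

\subsection{A one-sided It\^o formula}

\begin{lem}\label{lem:ito}
For $i=1,2$, let $\ph_i\in L^2(\Omega;\X)$ be adapted and satisfy \eqref{eq:weak} with data $(\ph_0,g)$ and with $\mu_i=\xi_i+B\ph_i$. Here $\xi_i$ is any process such that $\Psi^*(\xi_i)\in L^1(Q)$, and we assume $\Psi(\ph_i)\in L^1(Q)$, both almost surely. Then, almost surely, $\xi_1\ph_2,\xi_2\ph_1\in L^1(Q)$ and, for all $t$,
\[
(\ph_1(t),\ph_2(t))_*+\int_{Q_t}\big[\mu_1(\ph_2-m)+\mu_2(\ph_1-m)\big]\ge\|\ph_0\|_*^2+\int_0^t\|g\|_*^2+\int_0^t(\ph_1+\ph_2,g\,\d W)_* .
\]
Equality holds if $\Psi$ is even, or if $\xi_1,\xi_2\in L^2(Q)$.
\end{lem}

\begin{proof}
The process $S_\eps\ph_i$ is an $H$-valued It\^o process with drift $\Delta S_\eps\mu_i\in L^1(0,T;H)$. The product rule gives the stated relation, with equality, when $\ph_i,\mu_i,\ph_0,g$ are replaced by their images under $S_\eps$. Let $\eps\to0$ along a sequence for which the stochastic integrals converge uniformly in time, almost surely. All terms converge, except possibly $\int_{Q_t}S_\eps\xi_1\,S_\eps\ph_2$ and the term with the indices exchanged. By the inequalities of Young and Jensen,
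\[
S_\eps\xi_1\,S_\eps\ph_2\le S_\eps\big(\Psi^*(\xi_1)+\Psi(\ph_2)\big).
\]
The right side converges in $L^1(Q)$, and the left side converges in measure to $\xi_1\ph_2$. Thus $\xi_1\ph_2$ has an integrable positive part, and Fatou's lemma gives $\limsup\int_{Q_t}S_\eps\xi_1\,S_\eps\ph_2\le\int_{Q_t}\xi_1\ph_2$. This proves the inequality, which in turn excludes the value $-\infty$ for the two integrals.

If $\Psi$ is even, then $-S_\eps\xi_1\,S_\eps\ph_2$ has the same upper bound, so the products converge in $L^1(Q)$. They do so as well if $\xi_i\in L^2(Q)$.
\end{proof}

\subsection{Passage to the limit and identification of the solution}

\begin{prop}\label{prop:add}
There is a unique solution $\ph=\mathcal S(\ph_0,g)$ with data $(\ph_0,g)$, and $\ph_n\to\ph$ in $L^2(Q)$ in probability. The solution has weakly continuous paths in $H$, satisfies \eqref{eq:est1} and has $\mathcal R\equiv0$. Moreover, for all $j,r>0$,
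\begin{equation}\label{eq:tail}
\P\big(\|\mu\|_{L^1(Q)}>r\big)\le\frac{CD}{j^2}+\frac{CD+C_j}r .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: uniqueness.} Let $u$ be the difference of two solutions, so that $\overline u=0$. Add their inequalities \eqref{eq:energy} and subtract the inequality of Lemma \ref{lem:ito}. Since $\beta$ is monotone, this gives $\frac12\|u(t)\|_*^2+\int_0^t(Bu,u)\le0$. By \eqref{eq:B} and Gronwall's lemma, $u=0$.

\emph{Step 2: weak limits.} Assume for now that $|m|\le j$. By Lemma \ref{lem:est} and the theorems of de la Vall\'ee Poussin and Dunford--Pettis, along a subsequence,
\[
\ph_n\rightharpoonup\ph\ \text{ in }L^2(\Omega\times(0,T);V),\qquad \xi_n\rightharpoonup\xi\ \text{ in }L^1(\Omega\times Q),
\]
with progressively measurable limits. As $|\pi_n(\ph_n)-\ph_n|\le\ph_n^2/n$, also $\pi_n(\ph_n)\rightharpoonup\ph$ in $L^1(\Omega\times Q)$. By lower semicontinuity, \eqref{eq:est2} and \eqref{eq:fenchel},
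\begin{equation}\label{eq:lsc}
\E\int_{Q_t}[\Psi(\ph)+\Psi^*(\xi)]\le\min\Big\{CD+C_j,\ \liminf_n\E\int_{Q_t}\xi_n\ph_n\Big\}.
\end{equation}
By Mazur's lemma, suitable convex combinations $(\widetilde\ph_n,\widetilde\xi_n)$ converge almost surely in $L^2(0,T;V)\times L^1(Q)$. The equation then shows that $(\widetilde\ph_n(t),\psi)$ converges uniformly in $t$ for every $\psi\in\mathcal V$. Also, $\liminf_n\sup_t\|\widetilde\ph_n(t)\|<\infty$ almost surely, by \eqref{eq:est1}. Hence $\ph$ has an adapted version that is weakly continuous in $H$, and so continuous in $V^*$. This version satisfies \eqref{eq:weak} with $\mu=\xi+B\ph$, and it satisfies \eqref{eq:est1} by convexity and Fatou's lemma. Comparing \eqref{eq:weak} with \eqref{eq:approx}, we also see that $\ph_n(t)\rightharpoonup\ph(t)$ in $L^2(\Omega;H)$ for every $t$.

\emph{Step 3: identification.} We use the equality case of Young's inequality, as in the Brezis--Ekeland principle \cite{BE}. Define $\mathcal R$ by \eqref{eq:energy} with $\mu=\xi+B\ph$. Lemma \ref{lem:ito}, with both pairs equal to $(\ph,\xi)$, gives $\mathcal R\ge0$. Together with \eqref{eq:lsc}, this shows that $\xi\ph\in L^1(\Omega\times Q)$. Put $v_n=\ph_n-\ph$, which has zero mean. Inserting \eqref{eq:en_n} in $\E\mathcal R(t)$ and using the weak convergences, we find for each $t$ that
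\[
\frac12\E\|v_n(t)\|_*^2+\E\int_0^t(Bv_n,v_n)+\E\mathcal R(t)+\E\int_{Q_t}(\xi_n\ph_n-\xi\ph)\longrightarrow0 .
\]
The functions $\E\|v_n(t)\|_*^2$ are uniformly bounded; let $y(t)$ be their upper limit. By \eqref{eq:B} and \eqref{eq:lsc},
\[
\limsup_n\Big[\frac12\E\|v_n(t)\|_*^2+\frac{C_0}2\E\int_0^t\|v_n\|^2\Big]+\E\mathcal R(t)+\E\int_{Q_t}\big[\Psi(\ph)+\Psi^*(\xi)-\xi\ph\big]\le C\int_0^ty .
\]
Every term on the left is nonnegative. Gronwall's lemma gives $y=0$, so all of them vanish. Thus $\xi=\beta(\ph)$, the continuous process $\mathcal R$ is zero, and $\ph_n\to\ph$ in $L^2(\Omega\times Q)$. By Step 1 the whole sequence converges.

\emph{Step 4: general data.} Let $\varrho_j=T\wedge\inf\{t:|m(t)|\ge j\}$. The previous steps apply to the data $(\ph_0\one_{\{|m(0)|<j\}},\,g\one_{(0,\varrho_j]})$ and give a solution $\ph^{(j)}$. The events $\Omega_j=\{\sup_t|m(t)|<j\}$ increase, and $\P(\Omega_j^c)\le CD/j^2$. By locality, $\ph_n\to\ph^{(j)}$ in $L^2(Q)$ in probability on $\Omega_j$. Hence $\ph=\lim_j\ph^{(j)}$ exists and equals $\ph^{(j)}$ on $\Omega_j$. It is a solution with $\mathcal R\equiv0$ by the locality of stochastic integrals, and it satisfies \eqref{eq:est1} by Fatou's lemma. Finally, \eqref{eq:tail} follows from \eqref{eq:lsc} for $\ph^{(j)}$, since $|s|\le\Psi^*(s)+C$.
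\end{proof}

\section{A stability estimate}\label{sec:stab}

In the first two subsections $n$ is fixed, and $\ph_1,\ph_2$ denote the solutions of the approximate problem \eqref{eq:approx} with data $(\ph_{01},g_1)$ and $(\ph_{02},g_2)$. No constant will depend on $n$ or on the data. With $\mu_i=\beta_n(\ph_i)+B\ph_i$, set
\[
u=\ph_1-\ph_2,\qquad w=\mu_1-\mu_2,\qquad g=g_1-g_2,\qquad A(t)=t+\sum_{i=1}^2\int_0^t\big(\|\ph_i\|_V^2+\|g_i\|^2\big).
\]
Fix $R\ge1$ and a stopping time $\tau\le T$ such that
\begin{equation}\label{eq:tau}
\|\ph_1(t)\|^2+\|\ph_2(t)\|^2+A(t)\le R\qquad\text{whenever }0<t\le\tau .
\end{equation}
For $\eta\in(0,1]$, an \emph{$\eta$-interval} is a pair of stopping times $\sigma\le\sigma'\le\tau$ with $A(\sigma')-A(\sigma)\le\eta$. Given such a pair, we define
\[
z(t)=\int_0^t\one_{(\sigma,\sigma']}\,w\,\d s,\qquad Y^2=\sup_{t\le T}\|z(t)\|_V^2+\int_\sigma^{\sigma'}\|u\|^2 .
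\]
Note that $\E Y^2<\infty$, because $w\in L^2(\Omega\times(0,T);V)$.

\subsection{Smallness of the time primitive}

\begin{lem}\label{lem:small}
For every $\delta>0$ there is $\eta=\eta(\delta,R)>0$ such that, for every $\eta$-interval,
\[
\E\sup_{t\le T}\|z(t)\|^2\le\delta\,\E Y^2 .
\]
\end{lem}

\begin{proof}
It suffices to consider $t\in(\sigma,\sigma']$. Let $\ell\ge1$, and let $\theta\in C_c^\infty((-2\ell,2\ell)^2)$ satisfy $0\le\theta\le1$ and $\theta=1$ on $[-\ell,\ell]^2$. Write $\Theta$, $\Theta_i$, $\Theta_{ij}$ for $\theta$, $\partial_i\theta$, $\partial_{ij}\theta$ evaluated at $(\ph_1,\ph_2)$. By \eqref{eq:tau} and Chebyshev's inequality,
\begin{equation}\label{eq:cheb}
\int_\OO(1-\Theta(t))\le R/\ell^2 .
\end{equation}
The Lipschitz constant of $\beta_n$ on $[-2\ell,2\ell]$ is at most that of $\beta$. Hence, almost everywhere on the set where $|\ph_1|,|\ph_2|<2\ell$,
\begin{equation}\label{eq:good}
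|w|\le C_\ell|u|+|Bu|,\qquad|\nabla\mu_i|\le C_\ell|\nabla\ph_i|+|\nabla B\ph_i| .
\end{equation}
Outside this set, $\Theta$, $\Theta_i$ and $\Theta_{ij}$ vanish.

\emph{Step 1: a fixed level.} Let $h(s)=s^2/(1+s^2)$, so that $0\le h(s)\le\min\{1,|s|\}$ and $|h'|\le1$. For a deterministic $k>0$ put $h_k=h(z/k)$, which vanishes up to time $\sigma$. The It\^o formula gives
\begin{equation}\label{eq:itoTheta}
\int_\OO\Theta(t)h_k(t)=\int_{Q_t}\Big[\Theta\,\partial_th_k-\sum_i\nabla\mu_i\cdot\nabla(\Theta_ih_k)+\frac12\sum_{i,j,l}\Theta_{ij}h_k\,(g_i\mathsf u_l)(g_j\mathsf u_l)\Big]+N_k(t),
\end{equation}
where $N_k(t)=\sum_i\int_0^t\one_{(\sigma,\sigma']}(\Theta_ih_k,g_i\,\d W)$.

To justify \eqref{eq:itoTheta}, we regularize as in \cite[Appendix A]{DHV}. Apply the finite-dimensional It\^o formula to $\theta(S_\eps\ph_1,S_\eps\ph_2)h(S_\eps z/k)$ at a fixed point $x$, integrate over $\OO$, and integrate by parts. As $\eps\to0$, the regularizations of $\ph_i$, $\mu_i$, $z$ and $\partial_tz$ converge in $L^2(0,T;V)$, and those of $g_i$ converge in $L^2(0,T;\cL^2(U,H))$. Since $\theta$, $h$ and their derivatives are bounded and continuous, every term converges in probability.

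On $(\sigma,\sigma']$ we have $|\partial_th_k|\le|w|/k$ and $|\nabla(\Theta_ih_k)|\le C_\ell(|\nabla\ph_1|+|\nabla\ph_2|+|\nabla z|/k)$. By \eqref{eq:good} and the boundedness of $B$ on $H$ and $V$, the integral over $Q_t$ in \eqref{eq:itoTheta} is at most
\[
C_\ell\int_\sigma^{\sigma'}\Big[\frac{\|u\|}k+\sum_i\Big(\|\ph_i\|_V\frac{\|\nabla z\|}k+\|\ph_i\|_V^2+\|g_i\|^2\Big)\Big]\le C_\ell\sqrt\eta\,\Big(1+\frac Yk\Big).
\]
Set $N_k^*=\sup_t|N_k(t)|$. Adding \eqref{eq:cheb}, we obtain
\begin{equation}\label{eq:level}
\int_\OO h_k(t)\le\frac R{\ell^2}+C_\ell\sqrt\eta\,\Big(1+\frac Yk\Big)+N_k^* .
\end{equation}
Almost surely, this holds for all $t$ and all $k\in2^{\mathbb Z}$ simultaneously.

\emph{Step 2: all levels at once.} The quadratic variation of $N_k$ is at most
\[
C_\ell\,\eta\sup_t\|h_k(t)\|^2\le C_\ell\,\eta\min\{1,Y^2/k^2\}.
\]
The BDG inequality and two geometric series give
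\begin{equation}\label{eq:sum}
\E\sum_{k\in2^{\mathbb Z}}k^2(N_k^*)^4\le C_\ell\,\eta^2\,\E\sum_{k\in2^{\mathbb Z}}\min\{k^2,Y^4/k^2\}\le C_\ell\,\eta^2\,\E Y^2 .
\end{equation}
On $\{Y=0\}$ we have $z=0$, so we restrict the remaining expectations to $\{Y>0\}$. There, let $\kappa$ be the random element of $2^{\mathbb Z}$ with $Y\le\kappa<2Y$. By H\"older's inequality and \eqref{eq:sum},
\begin{equation}\label{eq:random}
\E\big[\kappa^2N_\kappa^*\big]\le\big(\E\kappa^2\big)^{3/4}\big(\E[\kappa^2(N_\kappa^*)^4]\big)^{1/4}\le C_\ell\sqrt\eta\;\E Y^2 .
\end{equation}

\emph{Step 3: conclusion.} By the Cauchy--Schwarz inequality and $\|z\|\le\kappa$,
\[
\|z(t)\|_{L^1(\OO)}^2\le\int_\OO\frac{z(t)^2}{\kappa^2+z(t)^2}\int_\OO\big(\kappa^2+z(t)^2\big)\le(|\OO|+1)\,\kappa^2\int_\OO h_\kappa(t).
\]
Using \eqref{eq:level} with $k=\kappa$, and then \eqref{eq:random}, we get
\[
\E\sup_t\|z(t)\|_{L^1(\OO)}^2\le\Big(\frac{CR}{\ell^2}+C_\ell\sqrt\eta\Big)\E Y^2,
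\]
with $C$ depending only on $\OO$. Since $V\subset H$ is compact, $\|z\|^2\le\frac\delta2\|z\|_V^2+C_\delta\|z\|_{L^1(\OO)}^2$. The claim follows by choosing first $\ell$ large and then $\eta$ small.
\end{proof}

\subsection{Stability of the approximate problem}

\begin{prop}\label{prop:stab}
Suppose that $\|g\|\le L\|u\|+f$ almost everywhere, for a constant $L$ and a progressively measurable process $f\ge0$. If $\tau$ satisfies \eqref{eq:tau}, then
\[
\E\sup_{t\le\tau}\|u(t)\|_{V^*}^2+\E\int_0^\tau\|u\|^2\le C_{R,L}\Big(\E\|u(0)\|_{V^*}^2+\E\int_0^\tau f^2\Big).
\]
\end{prop}

\begin{proof}
We may assume that the right side is finite. Let $\delta\in(0,1)$, and consider an $\eta$-interval with $\eta\le\eta(\delta,R)$. The constants $C$ below may depend on $L$, but not on $\delta$ or $\eta$. With $M(t)=\int_0^t\one_{(\sigma,\sigma']}g\,\d W$, we have
\begin{equation}\label{eq:diff}
u(t)=u(\sigma)+\Delta z(t)+M(t)\quad\text{in }V^*,\qquad t\in[\sigma,\sigma'] .
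\end{equation}
Set
\[
X=\sup_{\sigma\le t\le\sigma'}\|u(t)\|_{V^*},\qquad y^2=\E Y^2,\qquad b^2=\E\|u(\sigma)\|_{V^*}^2+\E\int_\sigma^{\sigma'}f^2 .
\]
The assumption on $g$, Doob's inequality and \eqref{eq:diff} give
\begin{equation}\label{eq:rough}
\E\int_\sigma^{\sigma'}\|g\|^2+\E\sup_t\|M(t)\|^2+\E X^2\le C(y^2+b^2).
\end{equation}
Test \eqref{eq:diff} with $w=\partial_tz$, integrate in time, and use the product rule for $(M,z)$. This gives
\[
\int_\sigma^t(w,u)+\frac12\|\nabla z(t)\|^2=(u(\sigma),z(t))+(M(t),z(t))-\int_\sigma^t(z,g\,\d W).
\]
By the monotonicity of $\beta_n$ and \eqref{eq:B}, the first term is at least $\frac{C_0}2\int_\sigma^t\|u\|^2-C\eta X^2$. Also $|(u(\sigma),z(t))|\le\|u(\sigma)\|_{V^*}Y$. By the Cauchy--Schwarz and BDG inequalities, \eqref{eq:rough} and Lemma \ref{lem:small}, the expected suprema of the last two terms are at most
\[
C\Big(\E\sup_t\|z(t)\|^2\Big)^{1/2}(y^2+b^2)^{1/2}\le C\sqrt\delta\,(y^2+b^2).
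\]
Take suprema and expectations, and add $\E\sup_t\|z(t)\|^2\le\delta y^2$. We obtain
\[
y^2\le C(\sqrt\delta+\eta)(y^2+b^2)+Cby .
\]
Now fix $\delta$, and then $\eta$, so small that $C(\sqrt\delta+\eta)\le\frac12$. Then $y\le Cb$, and \eqref{eq:rough} yields
\[
\E\sup_{\sigma\le t\le\sigma'}\|u(t)\|_{V^*}^2+\E\int_\sigma^{\sigma'}\|u\|^2\le C\Big(\E\|u(\sigma)\|_{V^*}^2+\E\int_\sigma^{\sigma'}f^2\Big).
\]
Apply this successively between the stopping times $\sigma_j=\tau\wedge\inf\{t:A(t)\ge j\eta\}$, $j\ge0$. By \eqref{eq:tau}, $\sigma_j=\tau$ as soon as $j>R/\eta$, so a deterministic number of steps suffices.
\end{proof}

\subsection{Passage to the limit as $n\to\infty$}

\begin{cor}\label{cor:stab}
Let $\ph_i=\mathcal S(\ph_{0i},g_i)$ for $i=1,2$, and let $D=\sum_iD(\ph_{0i},g_i)$. Suppose that $\|g_1-g_2\|\le L\|\ph_1-\ph_2\|+f$, where $f\ge0$ is progressively measurable with paths in $L^2(0,T)$. Then, for all $R\ge1$ and $r>0$,
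\[
\P\big(\|\ph_1-\ph_2\|_\X>r\big)\le\frac{C(1+D)}R+\frac{C_{R,L}}{r^2}\E\|\ph_{01}-\ph_{02}\|_{V^*}^2+\Big(1+\frac{C_{R,L}}{r^2}\Big)\E\Big[1\wedge\int_0^Tf^2\Big].
\]
\end{cor}

\begin{proof}
Let $\ph_{i,n}$ solve \eqref{eq:approx} with data $(\ph_{0i},g_i)$, and put $u_n=\ph_{1,n}-\ph_{2,n}$. Then
\[
\|g_1-g_2\|\le L\|u_n\|+f_n,\qquad f_n=f+L\sum_i\|\ph_{i,n}-\ph_i\| .
\]
Let $\tau_n$ be the first time, capped at $T$, at which the left side of \eqref{eq:tau} for $\ph_{1,n},\ph_{2,n}$ is at least $R$, or $\int_0^tf_n^2\ge1$. By \eqref{eq:est1},
\[
\P(\tau_n<T)\le\frac{C(1+D)}R+\E\Big[1\wedge\int_0^Tf_n^2\Big].
\]
Proposition \ref{prop:stab} and Chebyshev's inequality now give the claim for $u_n$ and $f_n$. By Proposition \ref{prop:add}, along a subsequence and almost surely, $f_n\to f$ in $L^2(0,T)$ and $u_n\to\ph_1-\ph_2$ in $L^2(Q)$. In particular $\|\ph_1-\ph_2\|_\X\le\liminf_n\|u_n\|_\X$, and we conclude by Fatou's lemma.
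\end{proof}

\section{Pathwise uniqueness and existence of probabilistically-strong solutions}\label{sec:wp}

\subsection{Uniqueness and continuous dependence}
By Proposition \ref{prop:add}, any solution to \eqref{eq:main} satisfies $\ph=\mathcal S(\ph_0,G(\ph))$. Estimate \eqref{eq:est1} with $p=2$ and Gronwall's lemma give $D(\ph_0,G(\ph))\le C(1+\E\|\ph_0\|^2)$. Corollary \ref{cor:stab} with $L=L_G$ and $f=0$ then yields the estimate of Theorem \ref{thm:cd} for any two solutions. If $\ph_{01}=\ph_{02}$, we let $R\to\infty$ and obtain $\ph_1=\ph_2$.

\subsection{Existence}
We use Carath\'eodory's delay scheme. For $\lambda\in(0,T)$, define
\[
\ph^\lambda=\mathcal S(\ph_0,g^\lambda),\qquad g^\lambda(t)=\begin{cases}0,&t\le\lambda,\\ G(\ph^\lambda(t-\lambda)),&t>\lambda.\end{cases}
\]
By Lemma \ref{lem:approx} and Proposition \ref{prop:add}, the restriction of $\mathcal S(\ph_0,g)$ to $[0,t]$ depends only on $\ph_0$ and $g|_{[0,t]}$. So $\ph^\lambda$ is constructed in finitely many steps of length $\lambda$, and it has finite $p$-th moments. By \eqref{eq:est1} and Gronwall's lemma, it satisfies \eqref{eq:moment} uniformly in $\lambda$. In particular, $D(\ph_0,g^\lambda)$ is bounded.

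We claim that $f^\lambda=\|g^\lambda-G(\ph^\lambda)\|$ tends to zero in $L^2(0,T)$ in probability. The interval $(0,\lambda)$ contributes at most $C\lambda$ to $\E\int_0^T(f^\lambda)^2$. On $(\lambda,T)$ we have $f^\lambda\le L_G\|v^\lambda\|$, where $v^\lambda(t)=\ph^\lambda(t)-\ph^\lambda(t-\lambda)$. Let $e_k$ be the normalized Neumann eigenfunctions, with eigenvalues $\nu_k\uparrow\infty$. For large $N$,
\[
\int_\lambda^T\|v^\lambda\|^2\le\sum_{k\le N}\int_\lambda^T(v^\lambda,e_k)^2+\frac4{\nu_N}\int_0^T\|\ph^\lambda\|_V^2 .
\]
The expectation of the last term tends to zero as $N\to\infty$, uniformly in $\lambda$. For fixed $k$, \eqref{eq:weak} gives
\[
\int_\lambda^T(v^\lambda,e_k)^2\le C_k\,\lambda\,\|\mu^\lambda\|_{L^1(Q)}^2+2\int_\lambda^T\Big|\int_{t-\lambda}^t(e_k,g^\lambda\,\d W)\Big|^2\d t .
\]
The first term on the right tends to zero in probability by \eqref{eq:tail}, and the second has expectation at most $C\lambda$. This proves the claim.

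We have $\|g^\lambda-g^{\lambda'}\|\le L_G\|\ph^\lambda-\ph^{\lambda'}\|+f^\lambda+f^{\lambda'}$. Apply Corollary \ref{cor:stab}, letting first $\lambda,\lambda'\to0$ and then $R\to\infty$. It follows that $\ph^\lambda$ converges in $\X$ in probability to an adapted process $\ph$, and Fatou's lemma gives $\E\|\ph\|_\X^p\le C(1+\E\|\ph_0\|^p)$. Moreover, $\|g^\lambda-G(\ph)\|\to0$ in $L^2(0,T)$ in probability. A second application of Corollary \ref{cor:stab}, with $L=0$, shows that $\ph^\lambda\to\mathcal S(\ph_0,G(\ph))$ in probability. Hence $\ph=\mathcal S(\ph_0,G(\ph))$. Proposition \ref{prop:add} gives the remaining assertions of Theorem \ref{thm:main}. \qed

\subsection{Proof of Corollary \ref{cor:DH}}
A martingale solution in the sense of \cite{DH} belongs to $L^2(\Omega;\X)$ on its own stochastic basis, satisfies \eqref{eq:weak} there, and has $\mu\in L^2(0,T;V)$ almost surely. By Remark \ref{rem:auto} it is a solution in the sense of Definition \ref{def:sol}, so Theorem \ref{thm:main} gives pathwise uniqueness.

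Under the assumptions of the corollary, \cite[Theorem 2.4]{DH} states that a martingale solution with $\mu\in L^{p/2}(\Omega;L^2(0,T;V))$ exists, with initial law that of $\ph_0$. By the Yamada--Watanabe theorem, in the general form of \cite{Kurtz}, pathwise uniqueness implies uniqueness in law. The solution of Theorem \ref{thm:main} therefore has the same regularity. \qed

\section{Non-uniqueness at the coercivity threshold}\label{sec:sharp}

We prove Theorem \ref{thm:sharp}. Here $a=1$ and $\mu=\ph^5-\overline\ph$, so the equation reads $\d\ph=\partial_x^2(\ph^5)\,\d t+G(\ph)\,\d W$. We embed in it the system $\d X=X'\,\d t$, $\d X'=|X|^{3/4}\,\d W$. Non-uniqueness for this system at the origin is due to Gomez, Lee, Mueller, Neuman and Salins \cite[Theorem 3]{GLMNS}, and the time change used below is theirs.

\subsection{The noise coefficient}
The Barenblatt profile
\[
v(\tau,x)=\Big(\frac{(\tau^{1/3}-x^2)_+}{15\,\tau}\Big)^{1/4}
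\]
solves $\partial_\tau v=\partial_x^2(v^5)$ in distributions and has constant positive mass \cite[Chapter 4]{Vaz}. For $\tau\in[1,2]$, it takes values in $[0,1]$, it is supported in $(-2,2)$, and $\partial_x(v^5)$ is bounded. For $1\le\tau'<\tau\le2$,
\begin{equation}\label{eq:holder}
\|v(\tau)-v(\tau')\|^2\ge\int_{\tau'^{1/6}}^{\tau^{1/6}}v(\tau,x)^2\,\d x\ge c\,(\tau-\tau')^{3/2}.
\end{equation}
Put $v_\pm(\tau)=v(\tau,\cdot\mp3)$ and
\[
\Sigma=\big\{Z_+v_+(\tau_+)+Z_-v_-(\tau_-):\ Z_\pm\in[\tfrac12,2],\ \tau_\pm\in[1,2]\big\}\subset H .
\]
The amplitudes $Z_\pm$ are proportional to the masses in the two halves of $\OO$, so they are Lipschitz functions on $\Sigma$. By \eqref{eq:holder}, $|\tau_\pm-\tau_\pm'|^{3/4}\le C\|\psi-\psi'\|$ for $\psi,\psi'\in\Sigma$. Hence $|\tau_+-\tau_-|^{3/4}$ is also Lipschitz on $\Sigma$.

Choose $\zeta\in C_c^\infty((\frac12,2)^2)$ equal to $1$ near $(1,1)$. For $Z=(Z_+,Z_-)$, define
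\[
b_\pm(Z)=\pm\frac{\zeta(Z)}{4Z_\pm(Z_+^2+Z_-^2)},\qquad\gamma_\pm=|\tau_+-\tau_-|^{3/4}\,\frac{b_\pm(Z)}{Z_\pm}\quad\text{on }\Sigma .
\]
By McShane's theorem, $\gamma_\pm$ extend to bounded Lipschitz functions on $H$. Let $\chi_\pm$ be smooth, equal to $1$ on $\pm[1,5]$ and to $0$ on $\mp[1,5]$. Set
\[
G(\psi)=\big(\gamma_+(\psi)\chi_++\gamma_-(\psi)\chi_-\big)\,\pi_2(\psi),\qquad\ph_0=v_+(1)+v_-(1).
\]
Then \ref{H3} and \eqref{eq:DH1} hold. Suppose that
\begin{equation}\label{eq:sde}
\d Z_\pm=|\tau_+-\tau_-|^{3/4}\,b_\pm(Z)\,\d W,\qquad\d\tau_\pm=Z_\pm^4\,\d t,\qquad Z_\pm(0)=\tau_\pm(0)=1 .
\end{equation}
Then $Z_\pm\in[\frac12,2]$ and $\tau_\pm\in[1,2]$ for $t\le\frac1{16}$. The two profiles have disjoint supports, so the product rule for $Z_\pm\,(v_\pm(\tau_\pm),\psi)$ shows that $\ph=Z_+v_+(\tau_+)+Z_-v_-(\tau_-)$ satisfies \eqref{eq:weak} with $g=G(\ph)$. This process is bounded, and $\mu$ is bounded in $V$. Lemma \ref{lem:ito} does not use $C_0>0$, so \eqref{eq:energy} holds as well.

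One solution of \eqref{eq:sde}, for any Brownian motion $W$, is $Z_\pm=1$, $\tau_\pm=1+t$. It remains to construct a solution with $\tau_+\not\equiv\tau_-$.

\subsection{A second solution}
Let $\widetilde W$ be a Brownian motion on $[0,\infty)$, and solve $\d\widetilde Z_\pm=b_\pm(\widetilde Z)\,\d\widetilde W$ with $\widetilde Z_\pm(0)=1$. Since $Z_+^2b_+^2=Z_-^2b_-^2$ and $4(Z_+^3b_+-Z_-^3b_-)=\zeta$, the It\^o formula gives $\d(\widetilde Z_+^4-\widetilde Z_-^4)=\zeta(\widetilde Z)\,\d\widetilde W$. Define
\[
I(s)=\frac52\int_0^s\big(\widetilde Z_+^4-\widetilde Z_-^4\big),\qquad J(s)=\int_0^s|I|^{-3/5}\in[0,\infty],\qquad s(t)=\inf\{s:J(s)>t\}.
\]
Up to a positive random time, $I(s)$ equals $\frac52\int_0^s\widetilde W$, and $\E|\int_0^s\widetilde W|^{-3/5}=c\,s^{-9/10}$ is integrable at $0$. Hence, almost surely, $J$ is finite near $0$ and $s(t)>0$ for all $t>0$. Since $|I(s)|\le40s$, each $s(t)$ is a bounded stopping time, $t\mapsto s(t)$ is continuous, and $s(0)=0$.

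Set $Z(t)=\widetilde Z(s(t))$ and $\tau_\pm(t)=1+\int_0^tZ_\pm^4$. The change of variables $t=J(s)$ gives
\[
s(t)=\int_0^t|I(s(r))|^{3/5}\,\d r,\qquad \tau_+(t)-\tau_-(t)=\frac25\int_0^{s(t)}I'\,|I|^{-3/5}=\big(\operatorname{sgn}(I)\,|I|^{2/5}\big)(s(t)).
\]
These identities remain true if $J$ jumps to $+\infty$ at some time $s^*$. Indeed, $I$ is of class $C^1$, so in that case $I(s^*)=I'(s^*)=0$, and all the terms are constant for $t\ge J(s^*)$.

It follows that $s(t)=\int_0^t|\tau_+-\tau_-|^{3/2}$. This is the quadratic variation of the continuous martingale $\widetilde W(s(t))$. By the representation theorem \cite[Theorem 3.4.2]{KS}, on an extension of the probability space there is a Brownian motion $W$ such that
\[
\widetilde W(s(t))=\int_0^t|\tau_+-\tau_-|^{3/4}\,\d W .
\]
Changing time in the equation for $\widetilde Z$, we see that $(Z_\pm,\tau_\pm)$ solves \eqref{eq:sde}. Since $s(T)>0$, we have $\tau_+\not\equiv\tau_-$ almost surely. The corresponding solution of \eqref{eq:main} is thus almost surely different from the deterministic one. \qed

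\end{document}
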